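# Valuations of Supersingular Torsion Points from Sums over Fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an elliptic curve with good supersingular reduction at a prime above $p$. Smith determined the valuations of all $p^n$-torsion points of $E$ from one coefficient of the $p$-th division polynomial. We give a short proof of his theorem, for every $p$, using Vieta's formulas and the ultrametric inequality. It needs neither Newton polygons nor the shape of the multiplication-by-$p$ power series. It also shows that the valuation of a point $P$ of given order depends only on how $\langle P\rangle$ meets one cyclic group.

## 1. Introduction and Results

The purpose of this note is to give a simpler proof of the main theorem of [Smi23, §4.2], which classifies the valuations of $p^n$-torsion points on a supersingular elliptic curve. It appears below as Theorem 4.3.

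We first fix notation. Let $E$ be an elliptic curve over a number field $K$, with good supersingular reduction at a prime $\mathfrak p$ above $p$. Choose an equation
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$$
with $\mathfrak p$-integral coefficients and discriminant a unit at $\mathfrak p$. Let $v$ be the valuation on $\overline{K_{\mathfrak p}}$ with $v(p)=1$. Torsion points are taken in $E(\overline{K_{\mathfrak p}})$, and $E[{=}p^n]$ is the set of those of exact order $p^n$.

The reduced curve has no point of order $p$, so $E[p^\infty]$ lies in the kernel of reduction. A nonzero $P\in E[p^\infty]$ therefore corresponds to the element $\hat P=-x(P)/y(P)$ of the formal group. Its *valuation* is
$$w(P):=v(\hat P)=-\tfrac12v(x(P))>0,$$
and we put $w(O)=\infty$.

The proof is organized around one subgroup. Let $\beta$ be the least valuation of a point of order $p$, and let $H$ consist of all points of $E[p^\infty]$ of valuation greater than $\beta$. On a fiber of $[p]$ that misses $H$, the valuation is constant. On a nonzero fiber that meets $H$, it takes two values, one of which is $\beta$. In either case there is a single unknown, and the constant term of a polynomial determines it.

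Section 3 computes that constant term, and Section 4 proves the classification. Section 5 recovers Smith's ramification bounds:

**Theorem 1.1** ([Smi23, Theorem 1.1]). *Suppose $E(K)$ has a point of exact order $p^n$, with $n\ge1$, and put $N=p^{2n}-p^{2n-2}$. Let $\mathfrak P$ be a prime of $K(E[p^n])$ above $\mathfrak p$, and let $e_{\mathfrak p},e_{\mathfrak P}$ be the ramification indices over $p$. Then $e_{\mathfrak p}>\varphi(p^n)$ and $e_{\mathfrak P}\ge N$. If $E$ has a canonical subgroup at $\mathfrak p$, then $e_{\mathfrak P}>N$. If it has none, then $N\mid e_{\mathfrak p}$.*

We do not revisit the applications to sporadic points in [Smi23].

## 2. Previous Work and Motivation

The canonical subgroup and the bound $p/(p+1)$ for its existence are due to Lubin and Katz; see [Kat73, Theorem 3.10.7] and [Lub79]. Higher levels are treated in [Buz03, §3], [Con06] and [Rab12]. The valuations of supersingular torsion points were studied by Serre [Ser72], Boxall and Grant [BG03, Lemma 4.7], and Lozano-Robledo [LR16]. The complete list that we reprove is Smith's.

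The usual approach to such results is through the power series $[p]T$. Smith splits it into three parts and runs an induction in which separate arguments decide which part dominates. The shortest alternative we know is to draw the Newton polygon of $[p]T-\hat Q$, in the manner of Katz and Lubin. That route requires the shape of $[p]T$ modulo $p$ and modulo $\mathfrak p$, together with the theory of zeros of $p$-adic power series. One must then still relate the coefficient of $T^p$ to the division polynomial, and use the ultrametric inequality to obtain subgroups.

The proof below dispenses with all of the analysis of $[p]T$. Its ingredients are known:

- The filtration of torsion points by valuation, and its behavior under isogeny, are studied in arbitrary height in [Lub79] and [Far06].
- The fiber sum in Lemma 3.1 is a standard property of isogenies of formal groups. It is also a case of the distribution relation for Néron's local height.
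- Lemma 4.1 is essentially Smith's argument for points of order $p$.
- In the last step of his proof, after comparing the terms of $[p]T$, Smith both sums over a fiber and translates by $E[p]$.

Our contribution is to observe that, once $H$ is introduced, summing and translating suffice for the whole theorem.

## 3. Background on Division Polynomials

We use the following facts from [Sil09, Exercise 3.7]. There are universal polynomials
$$\Phi_p(x)=x^{p^2}+\cdots,\qquad \Psi_p^2(x)=p^2x^{p^2-1}+\cdots$$
with coefficients in $\mathbb Z[a_1,\dots,a_6]$. For an elliptic curve over any field they are coprime, and $x\circ[p]=\Phi_p/\Psi_p^2$. In characteristic zero,
$$\Psi_p^2(x)=p^2\prod_{T\in E[=p]}\bigl(x-x(T)\bigr).\tag{1}$$
For odd $p$ we have $\Psi_p=p\prod_{T\in E[=p]/\pm}(x-x(T))$. For $p=2$ we have $\Psi_2^2=4x^3+(a_1^2+4a_2)x^2+\cdots$.

**Lemma 3.1.** *For every nonzero $Q\in E[p^\infty]$,*
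$$\sum_{T\in E[=p]}w(T)=1\qquad\text{and}\qquad\sum_{[p]P=Q}w(P)=w(Q).$$

*Proof.* The constant term $\Psi_p^2(0)$ is a unit. Otherwise a point with $x=0$ on the reduced curve would be a pole of $x\circ[p]$, and so would have order $p$. Setting $x=0$ in (1) gives the first formula.

For the second, note that
$$\Phi_p(x)-x(Q)\Psi_p^2(x)=\prod_{[p]P=Q}\bigl(x-x(P)\bigr),$$
because both sides are monic and have the divisor of zeros $[p]^*\bigl((Q)+(-Q)\bigr)$ on $E$. Set $x=0$. Since $\Phi_p(0)$ is integral and $v(x(Q))<0$, the left side has valuation $v(x(Q))$. Divide by $-2$. ∎

## 4. Valuations of the $p^n$-torsion Points

### 4.1. Setup and Basics

Addition and inversion in the formal group are given by power series with integral coefficients and no constant term [Sil09, IV.1 and VII.2.2]. Hence
$$w(P\pm P')\ge\min\{w(P),w(P')\}.\tag{2}$$
This is all we need from the formal group. As usual, equality holds when $w(P)\ne w(P')$. Moreover, two generators of the same cyclic group have the same valuation, since each is a multiple of the other.

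Let $\alpha$ and $\beta$ be the largest and smallest values of $w$ on $E[{=}p]$, and put
$$H=\{P\in E[p^\infty]:w(P)>\beta\},\qquad C=H\cap E[p].$$
These are groups by (2). Since $C\neq E[p]$, its order is $1$ or $p$. Consequently every finite subgroup of $H$ is cyclic, and $H=0$ if $C=0$.

If $C=0$, then $\alpha=\beta$. Otherwise the $p-1$ generators of $C$ have valuation $\alpha>\beta$, and the other points of order $p$ have valuation $\beta$. In both cases Lemma 3.1 gives
$$(p-1)\alpha+(p^2-p)\beta=1.\tag{3}$$

As in [Rab12], a *level-$n$ canonical subgroup* is a cyclic subgroup of order $p^n$ whose points have larger valuation than all other points of $E[p^n]$. Such a subgroup omits a point of order $p$, so it lies in $H$. Conversely, if $H$ has a point of order $p^n$, then $H\cap E[p^n]$ is such a subgroup. It is generated by any point of $E[{=}p^n]$ of largest valuation, which is Smith's description of it. Thus *the canonical subgroups are exactly the nonzero finite subgroups of $H$*.

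Following Smith, for odd $p$ let $\mu$ be the valuation of the coefficient of $x^{(p^2-p)/2}$ in $\Psi_p$. For $p=2$ let $\mu=\frac12v(a_1^2+4a_2)$. We allow $\mu=\infty$.

**Lemma 4.1.** *If $C=0$, then $\mu\ge\frac p{p+1}$ and $\beta=\frac1{p^2-1}$. If $C\ne0$, then $0<\mu<\frac p{p+1}$ and*
$$\alpha=\frac{1-\mu}{p-1},\qquad\beta=\frac{\mu}{p^2-p}.$$

*Proof.* For odd $p$, the coefficient defining $\mu$ is, up to sign, the sum of the terms $p\,x(T_1)\cdots x(T_{(p-1)/2})$ over all subsets of $E[{=}p]/\pm$ of size $\frac{p-1}2$. Each term has valuation at least $1-(p-1)\alpha$. For $p=2$, the coefficient is the sum of the three terms $-4x(T)$, each of valuation at least $2(1-\alpha)$. In either situation, if $C\ne0$, exactly one term attains the bound, namely the one coming from $C$.

Hence $\mu\ge1-(p-1)\alpha=(p^2-p)\beta$, with equality if $C\neq0$. By (3), $\beta=\frac1{p^2-1}$ if $C=0$, and $0<\beta<\frac1{p^2-1}$ otherwise. ∎

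The next lemma is the key step.

**Lemma 4.2.** *Let $Q\in E[p^\infty]$ be nonzero, and let $F=[p]^{-1}Q$.*

1. *If $w(Q)\le p^2\beta$, then $F$ misses $H$, and all its points have valuation $w(Q)/p^2$.*
2. *If $w(Q)>p^2\beta$, then $F$ has $p$ points in $H$, each of valuation $(w(Q)-\mu)/p$. Its other $p^2-p$ points have valuation $\beta$.*

*Proof.* Suppose $F$ misses $H$. For $P,P'\in F$ we have $w(P)\le\beta\le w(P'-P)$, so $w(P')\ge w(P)$. By symmetry $w$ is constant on $F$, and by Lemma 3.1 its value is $w(Q)/p^2$. In particular $w(Q)\le p^2\beta$.

Suppose instead that $F$ contains a point $P\in H$. Its order is $p^n$ with $n\ge2$, and $[p^{n-1}]P$ generates $C$. The $p$ points of $P+C$ have the form $[1+kp^{n-1}]P$. They generate $\langle P\rangle$, so they have valuation $w(P)$. Every other point of $F$ is $P+T$ with $w(T)=\beta<w(P)$, so it has valuation $\beta$. By Lemmas 3.1 and 4.1,
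$$w(Q)=p\,w(P)+(p^2-p)\beta=p\,w(P)+\mu .$$
In particular $w(Q)>p^2\beta$. ∎

Repeated use of part 1 gives, for every $m\geq0$,
$$w([p^m]P)\le p^2\beta\quad\Longrightarrow\quad w(P)=\frac{w([p^m]P)}{p^{2m}}.\tag{4}$$

### 4.2. Main Theorem

**Theorem 4.3** (Smith). *Let $P\in E[{=}p^n]$ with $n\ge1$. If $\mu\ge\frac p{p+1}$, then $E$ has no canonical subgroup, and*
$$w(P)=\frac1{p^{2n}-p^{2n-2}}.$$

*Otherwise $0<\mu<\frac p{p+1}$. Let $s\ge0$ be the least integer with $\mu\ge\frac1{p^s(p+1)}$. Then $H$ is cyclic of order $p^{s+1}$, so canonical subgroups exist exactly at the levels $1,\dots,s+1$. Write $p^j=\#(\langle P\rangle\cap H)$. Exactly one of the following holds.*

**(a)** *$j=n$. Then $P$ generates the level-$n$ canonical subgroup, and*
$$w(P)=\frac{1-p^{n-1}\mu}{p^{n-1}(p-1)}.$$
*If $n>1$, the fiber of $[p]$ through $P$ has $p$ points of this valuation and $p^2-p$ points of valuation $\frac\mu{p^2-p}$.*

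**(b)** *$j=s+1<n$. Then*
$$w(P)=\frac{1-p^s\mu}{p^{2n-s-2}(p-1)}.$$

**(c)** *$j<\min\{n,s+1\}$. Then $m=n-j-1$ satisfies $w([p^m]P)=\frac\mu{p^2-p}$, and*
$$w(P)=\frac{\mu}{p^{2m}(p^2-p)}.$$

*The last formula holds, in any of the three cases, for any $m\ge0$ with $w([p^m]P)=\frac\mu{p^2-p}$.*

Smith lists the cases without the invariant $j$, and his list is read off as follows. His case $[p^{n-1}]P\notin C$ is (c) with $j=0$. His case $n=1$, $P\in C$ belongs to (a). His case in which some $[p^m]P$ has valuation $\frac{\mu}{p^2-p}$ is the final sentence. If no such $m$ exists, then (c) is excluded, which leaves (b) when $n\ge s+2$ and (a) when $n\le s+1$.

**Corollary 4.4.** *Suppose $\mu<\frac p{p+1}$, and put $t=\min\{n,s+1\}$. Then $\varphi(p^t)p^{2(n-t)}$ points of $E[{=}p^n]$ fall under (a) or (b). For each $0\le j<t$, there are $\varphi(p^j)(p^2-p)p^{2(n-j-1)}$ points under (c) with that value of $j$.*

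*Proof of Theorem 4.3.* If $\mu\ge\frac p{p+1}$, Lemma 4.1 gives $H=0$ and $w([p^{n-1}]P)=\beta=\frac1{p^2-1}$. Now apply (4).

Otherwise Lemma 4.1 gives $C\ne0$, $\mu>0$ and $\beta=\frac\mu{p^2-p}$. The numbers
$$\alpha_k=\frac{p^{1-k}-\mu}{p-1}\qquad(k\ge1)$$
satisfy $\alpha_1=\alpha$ and $\alpha_{k+1}=(\alpha_k-\mu)/p$. By Lemma 4.2, then, every point of $H$ of order $p^k$ has valuation $\alpha_k$, and it lies in $[p]H$ exactly when $\alpha_k>p^2\beta$. Now
$$\alpha_k>p^2\beta\iff\mu<\frac1{p^{k-1}(p+1)}\iff k\le s.$$
So $H$ has a point of order $p^{s+1}$ and none of order $p^{s+2}$. It is therefore cyclic of order $p^{s+1}$.

Let $R=[p^{n-j}]P$, which generates $\langle P\rangle\cap H$.

In case (a), $P\in H$, so $w(P)=\alpha_n$. The claim about the fiber is part 2 of Lemma 4.2.

In case (b), $w(R)=\alpha_{s+1}\le p^2\beta$, so (4) gives $w(P)=\alpha_{s+1}/p^{2(n-s-1)}$.

In case (c), $R$ does not generate $H$, so $R=[p]R'$ for some $R'\in H$. The point $[p^{n-j-1}]P$ lies in $R'+E[p]$, so its valuation is at least $\beta$. It is not in $H$, so its valuation equals $\beta$. The formula in (c), and the final sentence of the theorem, follow from (4). ∎

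*Proof of Corollary 4.4.* The points with $j=t$ are the preimages under $[p^{n-t}]$ of the $\varphi(p^t)$ points of $H$ of order $p^t$. For $j<t$, first choose $R\in H$ of order $p^j$. Then choose one of the $p^2-p$ points of $[p]^{-1}R$ outside $H$, and finally any preimage of that point under $[p^{n-j-1}]$. ∎

**Example 4.5.** Take $p=3$, $\mu=\frac15$ and $n=2$, so that $s=1$. Of the $72$ points of order $9$, six have valuation $\frac1{15}$, twelve have valuation $\frac1{30}$, and fifty-four have valuation $\frac1{270}$. These valuations sum to $1$, and they agree with the example over $\mathbb Q(\sqrt[5]3)$ in [Smi23, §4.2].

## 5. Ramification in Division Fields

*Proof of Theorem 1.1.* By repeated use of Lemma 3.1, the valuations of the $N$ points of $E[{=}p^n]$ sum to $1$. Each is a positive multiple of $1/e_{\mathfrak P}$, so $e_{\mathfrak P}\ge N$.

Let $P\in E(K)$ have order $p^n$. The $\varphi(p^n)$ generators of $\langle P\rangle$ form a proper subset of $E[{=}p^n]$, and each has valuation at least $1/e_{\mathfrak p}$. Hence $e_{\mathfrak p}>\varphi(p^n)$.

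If there is no canonical subgroup, then $w(P)=1/N$, so $N\mid e_{\mathfrak p}$. If there is one, case (c) with $j=0$ provides a point of valuation $\beta/p^{2n-2}<1/N$, so $e_{\mathfrak P}>N$. ∎
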